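\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\eps{\varepsilon}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\vt{\vartheta}
\newcommand\cO{\mathcal O}

\begin{document}
\title[Milnor fibrations of mixed functions]{An exact criterion for the Milnor fibrations of mixed functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
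Oka proved that a convenient, strongly non-degenerate mixed function has Milnor fibrations on the tube and on the sphere, and that they are equivalent. We replace his hypothesis by two weaker conditions, one for each fibration, in any number of variables and for any support. Each condition is necessary and sufficient for its fibration to exist stably, and for a generic function it is necessary for the fibration to exist at all. When both conditions hold the fibrations are equivalent, although a Milnor vector field need not exist.
\end{abstract}
\maketitle

\section{Introduction}
For a holomorphic germ $f:(\C^n,O)\to(\C,0)$, the map $f/|f|$ fibers the complement of the link in every small sphere \cite{Milnor}. A real analytic germ with an isolated critical point still has a fibration on a tube, but $f/|f|$ need not be a fibration on the sphere. Ruas, Seade and Verjovsky \cite{RSV} found families for which it is. Oka \cite{Oka} treated the problem systematically by writing the germ as a \emph{mixed function}
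\[
f(z,\bar z)=\sum c_{\nu,\mu}z^\nu\bar z^\mu
\]
and using the Newton polyhedron $\Gamma_+(f)$ of the exponents $\nu+\mu$. His fibration theorem \cite[Theorems 29, 33, 36]{Oka} assumes that $f$ is convenient and \emph{strongly non-degenerate}, so that no face function has a critical point in $\C^{*n}$. It says that both fibrations exist and are topologically equivalent.

Oka later studied non-convenient functions with non-isolated singularities, still under strong non-degeneracy \cite{Oka15}. For $n=2$ the non-degeneracy hypothesis has been relaxed near the coordinate axes. Ara\'ujo dos Santos, Bode and Sanchez Quiceno \cite{ABS} introduced strong inner non-degeneracy and showed that it gives an isolated critical point. Bode and Sanchez Quiceno \cite{BS} proved that it also gives the fibration on the sphere. They obtained an isolated critical point from the weaker strong partial non-degeneracy, with converses under additional assumptions.

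The aim of this paper is to determine the optimal hypothesis, for every $n\ge2$. Fix any non-empty set $A\subset\N^n\setminus\{0\}$, and let $\cO_A$ be the space of mixed germs whose exponents $\nu+\mu$ lie in $A$. The usual choice is $A=\Gamma_+(f)\cap\N^n$. We define two conditions (T) and (S) on $f\in\cO_A$. Each says that finitely many explicit polynomial systems have no solution in a torus, and each involves only a finite truncation $f^0$ of $f$. A fibration is \emph{stable} if it persists, with a common radius, under small changes of the coefficients (Definition \ref{sing}).

\begin{Main}
Let $f\in\cO_A$.
\begin{enumerate}
\item $f$ has a stable tube fibration if and only if it satisfies {\rm(T)}. It has a stable sphere fibration if and only if it satisfies {\rm(S)}.
\item If $f^0$ lies outside a nowhere dense semialgebraic set which depends only on $A$, both equivalences hold without the word ``stable''.
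\item If $f$ satisfies {\rm(T)} and {\rm(S)}, the two fibrations are topologically equivalent. They are smoothly equivalent if $n\ne3$.
\end{enumerate}
\end{Main}

By (2), no other sufficient criterion can add more than a nowhere dense set of functions. As in Oka's theorem, the singularities considered here are isolated. We do not treat the non-isolated case of \cite{Oka15}.

In \S2 we define (T) and (S) and show that both follow from Oka's hypothesis, and also from strong inner non-degeneracy (Proposition \ref{old}). The systems are initial forms of the critical point equations, taken after all linear cancellations. In the complex setting this device appears in the work of Dickenstein, Feichtner and Sturmfels \cite{DFS} and of Esterov \cite{Est}.

In \S3 we prove (1) and (2) (Theorems \ref{criterion} and \ref{generic}).

In \S4 we prove (3) (Theorem \ref{equiv}). For generic mixed functions with isolated singularities, this gives the equivalence conjectured by Ara\'ujo dos Santos, Ribeiro and Tib\u ar \cite{ART}. The classical proof uses a \emph{Milnor vector field}, which preserves $f/|f|$ and increases both $|f|$ and $\|z\|$. A construction of such a field for all $d$-regular maps is stated in \cite{CM}. However, Example \ref{ex3} satisfies (T) and (S) and admits no such field. We therefore confine the obstruction to contractible pieces and remove it by the pseudo-isotopy theorem.

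In \S5 we give examples. There is an open set of functions which satisfy (T) and (S) but neither Oka's hypothesis nor strong inner non-degeneracy. There are also open sets on which either fibration exists without the other. One of them shows that the sphere fibration theorem of \cite{BS} does not extend to three variables.

{\small
\begin{center}Contents\end{center}
\begin{enumerate}
\item[\S1.] Introduction
\item[\S2.] Initial systems of a mixed function
\item[\S3.] Existence of the Milnor fibrations
\item[\S4.] Equivalence of the two fibrations
\item[\S5.] Examples
\end{enumerate}}

\noindent Throughout, $e_1,\dots,e_n$ is the standard basis of $\R^n$, and
\begin{gather*}
z_j=x_j+iy_j=r_je^{i\phi_j},\qquad \rho=\|z\|^2/2,\qquad \theta=\arg f,\\
S_\eps=\{\|z\|=\eps\},\qquad B_\eps=\{\|z\|\le\eps\},\qquad
\C^{*I}=\{z\mid z_j\neq0\iff j\in I\}.
\end{gather*}
For a mixed function $h$, we write $h_\al$ for the sum of its terms with $\nu+\mu=\al$, and $h_\De=\sum_{\al\in\De}h_\al$. The norm $\|h\|$ of a polynomial is the sum of the absolute values of its coefficients.

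\section{Initial systems of a mixed function}
\subsection{Singular points and stability}
For $\om\in S^1$ put $u^\om=\Re(\bar\om f)$. We usually omit the superscript.

\begin{Definition}\label{sing}
A point $z\ne O$ is \emph{T-singular} for $f$ if $du^\om(z)=0$ for some $\om$. It is \emph{S-singular} if $u^\om(z)=0$ and $du^\om(z)=\la\,d\rho(z)$ for some $\om$ and some $\la\in\R$.

We say that $f$ \emph{has a tube fibration} (resp.\ \emph{a sphere fibration}) if it has no T-singular (resp.\ S-singular) point near $O$. The fibration is \emph{stable} in $\cO_A$ if for every finite $B\subset A$ there is $\eps>0$ such that no $f+h$ with $h\in\cO_B$ and $\|h\|\le\eps$ has such a point in $B_\eps$.
\end{Definition}

The T-singular points are the critical points of $f$. In their absence, $f$ fibers $B_\eps\cap\{0<|f|\le\de\}$ over the punctured disk for $\de\ll\eps\ll1$ \cite[\S11]{Milnor}. The S-singular points on $S_\eps$ are the critical points of $\theta|S_\eps$, together with the zeros of $f$ at which $f|S_\eps$ is not a submersion. In their absence, $\theta$ is the fibration of an open book on $S_\eps$.

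If $f$ is convenient and non-degenerate, no singular point near $O$ lies on $f^{-1}(0)$ \cite[Theorem 19]{Oka}. For such $f$, our two properties say exactly that these maps are smooth locally trivial fibrations.

\subsection{Balanced families}
Consider a family of terms $b_iv_i$, where $b_i\in\R$ and the $v_i$ lie in a finite-dimensional real vector space. Give the $i$-th term a weight $w_i\in\R$, with only finitely many terms below any given weight. We call the family \emph{balanced} if
\[
\sum_{w_i=w}b_iv_i\ \in\ \operatorname{span}\{v_i\mid w_i<w\}\qquad\text{for every }w.
\]
A vector $v_i$ counts in the span even when $b_i=0$.

\begin{Lemma}\label{bal}
A finite family is balanced if and only if there are functions $b_i(t)$ of $t>0$ such that $b_i(t)\to b_i$ as $t\to0$ and $\sum_it^{w_i}b_i(t)v_i=0$.
\end{Lemma}
\begin{proof}
Given the identity, reduce it modulo the vectors of weight less than $w$, divide by $t^w$ and let $t\to0$. Conversely, write $\sum_{w_i=w}b_iv_i=\sum_{w_j<w}c_{wj}v_j$ for each weight $w$ which occurs, and put $b_j(t)=b_j-\sum_{w>w_j}c_{wj}t^{w-w_j}$.
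\end{proof}

\subsection{The conditions (T) and (S)}
Let $I\subset\{1,\dots,n\}$ be non-empty, and put $A^I=A\cap\N^I$. Define
\[
\begin{array}{lll}
D_j=\partial/\partial\phi_j,& A^I_j=\{\al\in A^I\mid\al_j>0\}&\text{for }j\in I,\\[2pt]
D_j=\partial/\partial z_j,& A^I_j=A\cap(e_j+\N^I)&\text{for }j\notin I.
\end{array}
\]
The $1$-jet of a real-valued $u\in\cO_A$ at $z\in\C^{*I}$ is equivalent to the data
\begin{equation}\label{jet}
\sum_{\al\in A^I}u_\al(z)\,(1,\al)\in\R\times\R^I,\qquad
D_ju(z)=\sum_{\al\in A_j^I}D_ju_\al(z)\quad(1\le j\le n).
\end{equation}
So $z$ is T-singular (resp.\ S-singular) if and only if, for some $u=u^\om$, all $D_ju(z)$ vanish and
\begin{equation}\label{eqs}
\sum_{\al\in A^I}u_\al(z)\,\al=0\qquad\Big(\text{resp. }
\sum_{\al\in A^I}u_\al(z)(1,\al)-\la\sum_{j\in I}r_j^2\,(0,e_j)=0\Big).
\end{equation}

\begin{Definition}
Let $P=(p_j)_{j\in I}$ be a strictly positive real weight vector, and give $\al$ the weight $P(\al)=\sum_{j\in I}p_j\al_j$. The following \emph{initial systems} have unknowns $a\in\C^{*I}$ and $\om\in S^1$, with $u=u^\om$. Both include the equations
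\begin{equation}\tag{D}
\sum_{\al\text{ of least weight in }A^I_j}D_ju_\al(a)=0,\qquad j=1,\dots,n.
\end{equation}
\begin{itemize}
\item The system $T_{I,P}$ also requires that the terms $u_\al(a)\,\al$, $\al\in A^I$, be balanced.
\item The system $S_{I,P,k}$, for $k\in\R$, has a further unknown $\la\in\R\setminus\{0\}$. It requires that the terms $u_\al(a)(1,\al)$, $\al\in A^I$, together with the terms $-\la|a_j|^2(0,e_j)$, $j\in I$, of weight $k+2p_j$, be balanced. We also allow $k=\infty$, which means that the latter terms are omitted.
\end{itemize}
We say that $f$ satisfies (T) if no system $T_{I,P}$ has a solution, and (S) if no system $S_{I,P,k}$ has a solution.
\end{Definition}

Write $\be<\al$ if $\al-\be\in\N^n\setminus\{0\}$. Let $A_0$ be the set of $\al\in A$ which are not in the affine span of $\{\be\in A\mid\be<\al\}$. The truncation mentioned in \S1 is $f^0=\sum_{\al\in A_0}f_\al$.

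\begin{Lemma}\label{core}
The set $A_0$ is finite, and $(A,f)$ and $(A_0,f^0)$ have the same initial systems. There are only finitely many of these systems.
\end{Lemma}
\begin{proof}
An infinite subset of $\N^n$ contains an infinite increasing chain. For a chain in $A_0$ the affine span would grow at every step, so $A_0$ is finite. By induction on $|\al|$, each $\al\in A\setminus A_0$ satisfies a relation
\begin{equation}\label{rel}
(1,\al)=\sum_{\be\in A_0,\ \be<\al}c_{\al\be}\,(1,\be).
\end{equation}
If $\al\in A^I$, these $\be$ lie in $A^I$ and have smaller weight. If $\al\in A^I_j$, one of them, say $\be(\al,j)$, has a non-zero $j$-th coordinate, so it lies in $A^I_j$ and has smaller weight. Hence deleting all such $\al$ changes no equation. The systems then depend on $(P,k)$ only through the ordering of finitely many weights.
\end{proof}

\subsection{Comparison with strong non-degeneracy}
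The first equations of an initial system are those of a critical point of a face function. Strong non-degeneracy asks that these alone have no solution.

\begin{Lemma}\label{lowest}
Suppose that $A^I\ne\emptyset$ and that $(a,\om)$ solves an initial system. Let $\De\subset A^I$ be the set of exponents of least weight $d$. Let $d'\le\infty$ be the next weight on $A^I$. Then $u_\De(a)=0$ and $du_\De(a)=0$. For a system $S_{I,P,k}$ we also have $k+2\min p_j\ge d'$.
\end{Lemma}
\begin{proof}
The linear form $(\xi_0,\xi)\mapsto P(\xi)-d\xi_0$ vanishes on $(1,\al)$ for $\al\in\De$, and is positive on each $(0,e_j)$. So the family cannot be balanced at the weight $k+2\min p_j$ if this is less than $d'$. In both systems, the equation of weight $d$ now gives $\sum_{\al\in\De}u_\al(a)\al=0$. Applying $P$ gives $u_\De(a)=0$, and (D) gives $D_ju_\De(a)=0$.
\end{proof}

Let $n=2$ and suppose that the Newton boundary has an edge. Then $f$ is \emph{strongly inner non-degenerate} \cite{ABS} if two conditions hold. The face functions of the edges and of the non-extreme vertices have no critical point in $\C^{*2}$. The face function of each extreme edge has no critical point on the adjacent punctured coordinate axis.

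\begin{Proposition}\label{old}
Let $A=\Gamma_+(f)\cap\N^n$. Then $f$ satisfies {\rm(T)} and {\rm(S)} if it is convenient and strongly non-degenerate, or if $n=2$ and it is strongly inner non-degenerate.
\end{Proposition}
\begin{proof}
In the first case $A^I\neq\emptyset$ for every $I$, and $f_\De$ is a face function of $f$. So Lemma \ref{lowest} excludes all solutions.

In the second case, Lemma \ref{lowest} shows that a solution has $A^I=\emptyset$, or $\De$ equal to an extreme vertex. By symmetry assume that $1\in I$ and that the vertex concerned is $v=(v_1,v_2)$, the one nearest the first axis. Let $\De_1$ be its edge, so that $du_{\De_1}(a_1,0)\ne0$.

If $v_2>0$, then $v_2=1$ and $u_v(a_1,\cdot)$ is a non-zero real linear form. This contradicts (D) if $I=\{1\}$, and Lemma \ref{lowest} if $I=\{1,2\}$.

So $v_2=0$ and $du_v(a)=0$. Then $\De_1$ contains a point $\be=(b,1)$ such that $u_\be(a_1,\cdot)$ is a non-zero linear form. This point is the only one of least weight in $A_2^I$. Hence (D) forces $I=\{1,2\}$ and $u_\be(a)\ne0$. Looking at the coordinate $\al_2$, we see that the system must be $S_{I,P,k}$ with $k+2p_2\le P(\be)$. Since $P(\be)>P(v)$ we have $p_2>p_1$, and therefore
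\[
k+2p_1\le(b+2)p_1-p_2<(b+1)p_1\le P(v).
\]
This contradicts Lemma \ref{lowest}.
\end{proof}

\section{Existence of the Milnor fibrations}
\subsection{Interpolation and truncation}
In this subsection $z\in\C^{*I}$ and $r^\be=\prod_{j\in I}r_j^{\be_j}$.

\begin{Lemma}\label{interp}
For a real-valued polynomial $h=h_\be$, the following data can be prescribed arbitrarily:
\begin{enumerate}
\item $h(z)$ and the $D_jh(z)$ with $\be_j>0$, if $\be\in\N^I$;
\item $D_jh(z)\in\C$, if $j\notin I$ and $\be\in e_j+\N^I$.
\end{enumerate}
We can take $h$ linear in the data and continuous in $z$, with $\|h\|\le C_\be\,|\mathrm{data}|/r^\be$.
\end{Lemma}
\begin{proof}
Denote the variable by $w$, and put $s_j=\Re(w_j/z_j)$ for $j\in I$. In (1) use the polynomials $s^\be$ and $s^{\be-e_j}\Im(w_j/z_j)$. In (2) use $s^{\be-e_j}\Re w_j$ and $s^{\be-e_j}\Im w_j$.
\end{proof}

\begin{Lemma}\label{trunc}
For $f\in\cO_A$ and small $z\ne O$ there is $\tau_f(z)\in\cO_{A_0}$ such that $f$ and $f^0+\tau_f(z)$ have the same $1$-jet at $z$. It is linear in $f$, continuous in $z$ on each $\C^{*I}$, and $\|\tau_f(z)\|=O(\|z\|)$.
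\end{Lemma}
\begin{proof}
We may assume that $f$ is real-valued. Since $A_0$ is finite, we can take $|c_{\al\be}|\le C|\al|$ in \eqref{rel}. Apply Lemma \ref{interp} to each $\be\in A_0$ to which it applies, with the value $\sum_\al c_{\al\be}f_\al(z)$ and the $D_j$-derivatives $\sum_{\be(\al,j)=\be}D_jf_\al(z)$. The sums run over $A^I\setminus A_0$ and $A^I_j\setminus A_0$ respectively. By \eqref{jet}, the sum $\tau_f(z)$ of the resulting polynomials has the $1$-jet of $f-f^0$ at $z$. Let $N$ bound $|\be|$ on $A_0$. As $\be<\al$ in every term,
\[
\|\tau_f(z)\|\le C'\sum_\al|\al|\,\|f_\al\|\,\|z\|^{\max(1,|\al|-N)}=O(\|z\|).\qedhere
\]
\end{proof}

\subsection{The criterion}
\begin{Theorem}\label{criterion}
A germ $f\in\cO_A$ has a stable tube fibration if and only if it satisfies {\rm(T)}. It has a stable sphere fibration if and only if it satisfies {\rm(S)}. In particular, both conditions are open conditions on $f^0\in\cO_{A_0}$.
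\end{Theorem}
\begin{proof}
Whether $z$ is singular depends only on the $1$-jet at $z$. For $h\in\cO_B$ with $B$ finite, $f+h$ has the jet of $f^0+h^0+\tau_{f+h}(z)$. For $h\in\cO_{A_0}$, $f^0+h$ has the jet of $f+h-\tau_f(z)$. So $f$ is stable in $\cO_A$ if and only if $f^0$ is stable in $\cO_{A_0}$. By Lemma \ref{core} we may now assume that $A$ is finite. We treat the sphere. For the tube, omit $\la$ and replace $(1,\al)$ by $\al$.

Suppose that $f$ has no stable sphere fibration. The Curve Selection Lemma gives analytic curves $f_t\to f$ in $\cO_A$, $z(t)\to O$ and $\om(t)\to\om$, such that $z(t)$ is S-singular for $f_t$ with parameter $\om(t)$ when $t>0$. Let $I=\{j\mid z_j(t)\not\equiv0\}$ and write $z_j(t)=t^{p_j}a_j(t)$ with $a(0)\in\C^{*I}$. The multiplier is meromorphic in $t$, so it is either $0$ or $\la t^k(1+o(1))$ with $\la\neq0$. Substitute into \eqref{eqs} and into $D_ju=0$. The terms with exponent $\al$ acquire the factor $t^{P(\al)}$. By Lemma \ref{bal}, $(a(0),\om)$ solves $S_{I,P,k}$, with $k=\infty$ if the multiplier is $0$.

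Conversely, suppose that $(a,\om,\la)$ solves $S_{I,P,k}$. Lemma \ref{bal} gives $b_\al(t)\to u_\al(a)$ and $a(t)\to a$ in $\C^{*I}$ such that
\[
\sum_{\al\in A^I}t^{P(\al)}b_\al(t)(1,\al)=\la t^k\sum_{j\in I}t^{2p_j}|a_j(t)|^2(0,e_j).
\]
(If $k=\infty$, the right side is $0$.) By (D), there are $b_{j\al}(t)\to D_ju_\al(a)$ with $\sum_{\al\in A^I_j}t^{P(\al)}b_{j\al}(t)=0$: it is enough to correct one term of least weight. Lemma \ref{interp} at the point $a(t)$ gives real-valued $h_t\in\cO_A$ with $h_t\to0$ and
\[
(u+h_t)_\al(a(t))=b_\al(t),\qquad D_j(u+h_t)_\al(a(t))=b_{j\al}(t).
\]
The point with coordinates $t^{p_j}a_j(t)$ is then S-singular for $f+\om h_t$, and it tends to $O$. So $f$ has no stable sphere fibration.
\end{proof}

\subsection{Generic functions}
\begin{Theorem}\label{generic}
There is a closed, nowhere dense semialgebraic set $Z\subset\cO_{A_0}$ with the following property. If $f\in\cO_A$, $f^0\notin Z$ and $f$ fails {\rm(T)} (resp.\ {\rm(S)}), then $f$ has a T-singular (resp.\ S-singular) point on every small sphere.
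\end{Theorem}
\begin{proof}
We treat one kind of singular point at a time and take the union of the two sets obtained. Let $W_I\subset\cO_{A_0}\times\R_{>0}$ be the semialgebraic set of pairs $(g,\eps)$ such that $g$ has a singular point in $\C^{*I}\cap S_\eps$. Choose such a point $z_I(g,\eps)$ semialgebraically. Take a cylindrical cell decomposition of $\cO_{A_0}\times\R_{>0}$ which is compatible with all $W_I$, and such that the $z_I$ are continuous on cells \cite{vdD}. Let $Z$ be the complement of the union of the open cells of $\cO_{A_0}$.

Let $U$ be the open cell containing $f^0$. The lowest cell over $U$ has the form $\{0<\eps<\eps_0(g)\}$, where $\eps_0$ is positive and continuous, or infinite. If this cell met no $W_I$, then $f^0$ would be stable, contrary to Theorem \ref{criterion}. So it lies in some $W_I$.

Let $U'\subset U$ be a closed ball centered at $f^0$. For small $\eps$, Lemma \ref{trunc} shows that
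\[
g\longmapsto f^0+\tau_f\big(z_I(g,\eps)\big)
\]
is a continuous map from $U'$ to itself. By Brouwer's theorem it has a fixed point $g$. Then $f$ and $g$ have the same $1$-jet at $z_I(g,\eps)$, so this point is singular for $f$.
\end{proof}

\begin{Remark}
The set $Z$ cannot be omitted. The holomorphic function $(z_1-z_2)^2+z_2^3$ has both fibrations. With $A=\{|\al|\ge2\}$ it fails both conditions at $P=(1,1)$, $a=(1,1)$.
\end{Remark}

\section{Equivalence of the two fibrations}
Let $f$ satisfy (T) and (S). For $\de\ll\eps\ll1$ we compare the fibrations given by $\theta$ on
\[
M_0=S_\eps\cap\{|f|\ge\de\}\qquad\text{and}\qquad M_1=B_\eps\cap\{|f|=\de\}.
\]
Since $f$ trivializes a neighborhood of the link, the interior of $M_0$ is isomorphic over $S^1$ to $S_\eps\setminus f^{-1}(0)$. By Ehresmann's theorem, neither fibration depends on $\eps$ and $\de$. For the same reason, neither changes along a smooth path of functions which have no singular point of either kind in a common ball.

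\subsection{Reduction to a generic polynomial}
\begin{Lemma}\label{reduce}
For large $N$ put $A'=A_0\cup\{Ne_1,\dots,Ne_n\}$. Then $f$ can be joined by such paths to every point of a neighborhood of $f^0$ in $\cO_{A'}$.
\end{Lemma}
\begin{proof}
The segment from $f$ to $f^0$ is such a path, by Lemma \ref{trunc} and the stability of $f^0$. Choose a closed ball $U$ around $f^0$ in $\cO_{A_0}$ whose members have no singular point in some $B_{\eps_0}$. On $U\times S^1\times B_{\eps_0}$, the polynomials $|du|^2$ and $u^2+|du\wedge d\rho|^2$ can vanish only where $z=O$. By the \L ojasiewicz inequality they are at least $c\|z\|^l$ for some $c,l>0$. If $2(N-1)>l$, adding terms of degree $N$ with bounded coefficients creates no singular point in a fixed smaller ball.
\end{proof}

From now on $A$ is finite and meets every coordinate axis, and we may perturb $f$ in $\cO_A$. Put
\[
\sigma=\Big(\sum_{\al\in A}r^{2\al}\Big)^{1/2},\qquad m_\al=r^\al/\sigma,\qquad
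\pi(z)=(\phi,m)\in\mathcal X=(S^1)^n\times S^{|A|-1}.
\]
Here $\phi_j$ is chosen arbitrarily if $z_j=0$. Then $f=\sigma\cdot G\circ\pi$, where
\[
G(\phi,m)=\sum_{\al\in A}f_\al(e^{i\phi})\,m_\al .
\]
The torus $\C^{*n}$ acts on $\mathcal X$ compatibly with $\pi$: an element $t$ adds $\arg t$ to $\phi$, multiplies $m_\al$ by $|t^\al|$, and renormalizes $m$. For $\zeta\in\C^n$, let $L_\zeta$ be the vector field of the subgroup $s\mapsto(e^{s\zeta_j})_j$, on $\C^n$ or on $\mathcal X$. For a real function $g$ on $\mathcal X$, let $Lg$ be the real linear form $\zeta\mapsto L_\zeta g$.

By a \emph{face} we mean the set $\De\subset A$ on which a strictly positive $P\in\R^n$ takes its least value $d(P)$. Let $Y_\De$ be the orbit of points $(\phi,m)$ such that $m$ vanishes off $\De$ and is a positive multiple of $(a^\al)$ on $\De$, for some $a\in\R_{>0}^n$. By the Curve Selection Lemma, $Y=\bigcup_\De Y_\De$ is exactly the set of limits of $\pi(z)$ as $z\to O$. So $Y$ is compact. We shall use the following facts:
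\begin{equation}\label{euler}
L_P=0\ \text{ on }Y_\De,\qquad L_P\log\sigma=\sum_\al P(\al)m_\al^2\to d(P)\ \text{ as }\pi(z)\to y\in Y_\De .
\end{equation}
Moreover $L_\zeta\log\sigma$ and $L_\zeta\log\rho$ are bounded, and $L_P\log\rho\ge2\min p_j$.

Call $y\in Y$ \emph{special} if $g=\Re(\bar\om G)$ satisfies $g(y)=0$ and $Lg(y)=0$ for some $\om$. If $G(y)\ne0$, this means that $L\arg G$ vanishes at $y$. Let $I(\De)$ be the least $I$ with $\De\subset\N^I$.

\begin{Lemma}\label{finite}
For $f$ in a dense subset of $\cO_A$, the function $G$ is non-zero at all special points. The special points of each $Y_\De$ form finitely many tori $\{m=m^0,\ \phi_j=\phi_j^0\text{ for }j\in I(\De)\}$.
\end{Lemma}
\begin{proof}
Put $I=I(\De)$. On $Y_\De$ the function $G$ depends only on $(\phi_I,m)$. The triples $(\phi_I,m,\om)$ form a semialgebraic manifold of dimension $|I|+\dim\De+1$. For each triple, $g=Lg=0$ imposes exactly this many independent real linear conditions on $f$, by \eqref{jet} and Lemma \ref{interp}. So the incidence set has the dimension of $\cO_A$, and its generic fiber over $\cO_A$ is finite. The equation $\Im(\bar\om G)=0$ is one more independent condition, so it generically fails.
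\end{proof}

We assume from now on that $f$ is as in Lemma \ref{finite}.

\subsection{Two limit arguments}
The first lemma plays the role of \cite[Lemma 34]{Oka}.

\begin{Lemma}\label{local}
Let $z_k\to O$. Suppose that $du^{\om_k}=\la_k\,d\rho$ and $\la_ku^{\om_k}\le0$ at $z_k$. Then every limit point of $\pi(z_k)$ is special.
\end{Lemma}
\begin{proof}
We may assume that $\pi(z_k)\to y\in Y_\De$ and $\om_k\to\om$. Put $g=\Re(\bar\om G)$. At $z_k$ we have, by \eqref{euler},
\[
u^{\om_k}/\sigma\to g(y),\qquad \la_kL_P\rho/\sigma=L_Pu^{\om_k}/\sigma\to d(P)\,g(y).
\]
The sign condition forces $g(y)=0$, and so $\la_k\rho/\sigma\to0$. Hence $L_\zeta g(y)=\lim\la_kL_\zeta\rho/\sigma=0$ for every $\zeta$.
\end{proof}

For $0\le s\le1$ put $\Lambda_s=(1-s)\log\rho+s\log|f|$.

\begin{Lemma}\label{lift}
Let $z_k\to O$ and $\pi(z_k)\to y$ with $G(y)\ne0$. Let $s_k\in[0,1]$ and $\zeta\in\C^n$. There are $\zeta_k\in\C^n$ such that $L_{\zeta_k}\Lambda_{s_k}(z_k)=0$ and $L_{\zeta_k}(\pi(z_k))\to L_\zeta(y)$.
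\end{Lemma}
\begin{proof}
Let $y\in Y_\De$. The numbers $L_\zeta\Lambda_{s_k}(z_k)$ are bounded. By \eqref{euler}, $L_P\log|f|\to d(P)>0$, so $L_P\Lambda_{s_k}(z_k)$ is bounded away from $0$ for large $k$. Thus we can take $\zeta_k=\zeta-c_kP$ with $c_k$ bounded, and $L_P(y)=0$ gives the convergence.
\end{proof}

\subsection{Contractible neighborhoods of the special points}
Let $C\subset Y_\De$ be one of the special tori. Let $I=I(\De)$, let $m^0$ be proportional to $(a^\al)_{\al\in\De}$, and fix $v\in\De$. Put $\vt=\arg(G/G(C))$ and
\[
\kappa=\sum_{j\in I}(\phi_j-\phi_j^0)^2+\sum_{\al\in\De}\big(\log r^{\al-v}-\log a^{\al-v}\big)^2+\sum_{\al\in A\setminus\De}r^{2(\al-v)} .
\]
Since $r^{\al-v}=m_\al/m_v$, both are analytic functions near $C$ in $\mathcal X$, and $\kappa^{-1}(0)=C$. Their pull-backs by $\pi$ are smooth functions of $z$, and we denote them by the same letters. For small $\ga>0$, the sets $\{\kappa\le\ga\}\subset\mathcal X$ of the different tori are compact and disjoint, and $G\neq0$ on them.

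\begin{Lemma}\label{box}
For small $\ga>0$ there is $\eta>0$ with the following properties.
\begin{enumerate}
\item At every small $z$ with $\kappa=\ga$ and $|\vt|\le\eta$, the forms $d\kappa$ and $d\vt$ are independent on $\ker d\Lambda_s$, for all $s\in[0,1]$.
\item For small $\eps$, the set $N=S_\eps\cap\{\kappa\le\ga,\ |\vt|\le\eta\}$ is contractible.
\end{enumerate}
\end{Lemma}
\begin{proof}
On $Y\setminus C$ near $C$ we have $L\vt\ne0$. We claim that a relation $L\kappa=\la L\vt$ at such a point implies $\la\vt>0$. Otherwise the Curve Selection Lemma gives an analytic curve in one orbit, tending to $C$, along which $\kappa'=\la\vt'$ and $\la\vt\le0$. This is impossible, because $\kappa$ and $\vt$ start from $0$, so that $\kappa'>0$ and $\vt'$ has the sign of $\vt$.

Take $\ga$ so small that these facts hold on $Y\cap\{0<\kappa\le\ga\}$, and let $y\in Y$ satisfy $\kappa(y)=\ga$. If $\vt(y)\ne0$, some $L_\zeta$ decreases both $\kappa$ and $|\vt|$ at $y$. If $\vt(y)=0$, then $L\kappa$ and $L\vt$ are independent at $y$. By compactness they remain independent for $|\vt|\le\eta$ if $\eta$ is small. Applying Lemma \ref{lift} to a sequence of counterexamples proves (1).

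Put $\Omega=\{z\mid\kappa(z)\le\ga\}$. The same argument with $s=0$ shows the following for small $\eps$. At each point of $\Omega\cap S_\eps$ with $|\vt|\ge\eta$ there is a tangent vector to $S_\eps$ which decreases $|\vt|$, and which also decreases $\kappa$ if $\kappa=\ga$. Glue these vectors by a partition of unity. The flow retracts $\Omega\cap S_\eps$ onto $N$. It remains to show that $\Omega\cap B_\eps$ is contractible and retracts onto $\Omega\cap S_\eps$.

The functions $\kappa$ and $\rho$ are convex in the variables $\phi_j$ $(j\in I)$ and $\log r_j$. Let $P$ define $\De$. The points with arguments $\phi_j^0$ $(j\in I)$ and moduli $t^{p_j}a_j$ $(1\le j\le n)$ lie in $\Omega$ for small $t$, and they tend to $O$. So $\Omega\cap B_\eps$ is non-empty. Shrinking the $z_j$ with $j\notin I$ to $0$ deforms it onto its intersection with $\C^{*I}$. That set is convex in $(\phi_I,\log r_I)$, so $\Omega\cap B_\eps$ is contractible.

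Fix one of the above points $b\in\Omega$, and let $\eps<\min|b_j|$. Move $z\in\Omega\cap B_\eps$ along the path with moduli $r_j^{1-t}|b_j|^t$, $0\le t<1$. At the same time move $\phi_j$ linearly to $\phi_j^0$ for $j\in I$, and keep the other arguments fixed. By convexity the path stays in $\Omega$. Its norm increases strictly and eventually exceeds $\eps$. Its unique point on $S_\eps$ depends continuously on $z$, which gives the retraction.
\end{proof}

\subsection{The equivalence theorem}
We use the following known theorem. It is due to Smale \cite{Smale} in dimension $2$ and to Cerf \cite{Cerf} in dimension at least $5$. In dimension $4$ it is due to Perron \cite{Perron} and Quinn \cite{Quinn}; see \cite{GGHKP} for complete proofs.

\begin{Theorem}\label{pseudo}
Let $F$ be a compact, smooth, simply connected manifold. Let $\chi$ be a diffeomorphism of $F\times[0,1]$ which is the identity on $F\times\{0\}\cup\partial F\times[0,1]$. Then $\chi|F\times\{1\}$ is isotopic to the identity relative to $\partial F$, smoothly if $\dim F=2$ or $\dim F\ge5$, and topologically if $\dim F=4$.
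\end{Theorem}

\begin{Theorem}\label{equiv}
If $f\in\cO_A$ satisfies {\rm(T)} and {\rm(S)}, there is a homeomorphism $M_0\to M_1$ which preserves $f/|f|$. If $n\ne3$, it can be taken to be a diffeomorphism.
\end{Theorem}
\begin{proof}
Make the reductions of \S4.1. Choose $\ga$ and $\eta$ as in Lemma \ref{box} for all special tori, then $\eps$, then $\de$. Put
\[
M_s=\{z\in B_\eps\mid |f|\ge\de,\ \Lambda_s=(1-s)\log(\eps^2/2)+s\log\de\}.
\]
Near $O$ and off $f^{-1}(0)$ we have $d\Lambda_s\ne0$ by \cite[Corollary 3.4]{Milnor}. Along $E=S_\eps\cap\{|f|=\de\}$ the forms $d\rho$, $d|f|$, $d\theta$ are independent. So the $M_s$ form a smooth family of compact manifolds from $M_0$ to $M_1$. They have the common boundary $E$, on which $\theta$ is a submersion. For small $\de$, the \emph{boxes} $\{\kappa\le\ga,\ |\vt|\le\eta\}$ do not meet $E$.

At a critical point of $\theta|M_s$ we have $d\Lambda_s=c\,d\theta$ with $c\ne0$, that is,
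\[
s\,d\log|f|-c\,d\theta=-(1-s)\,d\log\rho .
\]
The left side is a positive multiple of $du^\om$ for some $\om$ with $u^\om\ge0$ at this point. By Lemma \ref{local}, if $\eps$ is small, all these critical points lie in the \emph{small boxes} $\{\kappa<\ga/2,\ |\vt|<\eta/2\}$.

By a partition of unity and Lemma \ref{box}(1), $\partial/\partial s$ lifts to a vector field on $\bigcup_sM_s\times\{s\}$ with three properties. It is tangent to $E\times[0,1]$, it preserves $\theta$ outside the small boxes, and it preserves $\kappa$ near $\{\kappa=\ga,\ |\vt|\le\eta\}$. Its flow gives a diffeomorphism $\Psi:M_0\to M_1$ which preserves each box. Moreover $\theta\circ\Psi=\theta$ outside a compact subset of the interiors of the boxes.

Consider one box $N\subset M_0$. The map $\vt:N\to[-\eta,\eta]$ is a submersion, also on $\{\kappa=\ga\}$. So $N=F\times[-\eta,\eta]$, where $\vt$ is the second coordinate $t$. By Lemma \ref{box}(2), $F$ is a compact contractible manifold of dimension $2n-2$.

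The function $\vt_1=\vt\circ\Psi$ has no critical point on $N$ and equals $t$ near $\partial N$. Take a vector field along which $\vt_1$ has derivative $1$ and which equals $\partial/\partial t$ near $\partial N$. Integrating it from $F\times\{-\eta\}$ gives a diffeomorphism $\chi$ of $N$ with $\vt_1\circ\chi=\vt$. It is the identity near the bottom and the side of $N$, and has the form $\chi_1\times\mathrm{id}$ near the top.

Theorem \ref{pseudo} gives an isotopy $k_t$, $-\eta\le t\le\eta$, from the identity to $\chi_1$ relative to $\partial F$. It is smooth if $n\ne3$. Using collars, we make it stationary near $\partial F$ and near $t=\pm\eta$. Then $\chi'(x,t)=\chi(k_t^{-1}(x),t)$ is the identity near $\partial N$, and $\vt_1\circ\chi'=\vt$. Do this in every box and extend $\chi'$ by the identity. The map $\Psi\circ\chi'$ is the required equivalence.
\end{proof}

Combining Theorems \ref{generic} and \ref{equiv}, we obtain a statement with no non-degeneracy hypothesis.

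\begin{Corollary}
Let $f\in\cO_A$ with $f^0\notin Z$. If $f$ has both fibrations, then they are topologically equivalent, and smoothly equivalent if $n\neq3$.
\end{Corollary}

\section{Examples}
All three examples use one computation. Let $f=R\,(e^{i\psi}X+iW\cos\psi)$, where $R,X>0$ do not depend on $\psi$ and $W$ is real. Then $f\ne0$, and $\partial\theta/\partial\psi\ne0$ where $\cos\psi=0$. Elsewhere,
\begin{equation}\label{tan}
\tan\theta=\tan\psi+W/X,\qquad X\,\partial_\psi\tan\theta\ge X+\partial_\psi W .
\end{equation}
Open sets of functions are understood in terms of $f^0\in\cO_{A_0}$.

\begin{Example}[A vertex function with critical points]\label{ex1}
Let $n=2$ and $z_1\bar z_2=p+iq=r_1r_2e^{i\psi}$. For $c\in\R$ put
\[
f=z_1\bar z_2\,(r_1^4+r_1^2r_2^2+r_2^8)+ip^2\,(r_1^2-r_2^4-q+c\,p\,x_2).
\]
The vertices are $(5,1)$, $v=(3,3)$ and $(1,9)$. Let $A=\Gamma_+(f)\cap\N^2$. We show that \emph{{\rm(S)} holds for every $c$, and {\rm(T)} holds if and only if $|c|<4\sqrt2$.}

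If $|I|=1$, then (D) has no solution. Let $I=\{1,2\}$, $s=r_1/r_2$ and $t=r_2^3/r_1$. For a face containing $v$, formula \eqref{tan} applies with $X=1+s^2+t^2$ and $W=(s-t-\sin\psi)\cos\psi$, where $s$, $t$ or both are replaced by $0$. We get
\[
X+\partial_\psi W=s^2+t^2+2\sin^2\psi-(s-t)\sin\psi ,
\]
which is a positive definite form in $(s,t,\sin\psi)$. At the other two vertices $\theta=\psi$. By Lemma \ref{lowest}, a solution must have $\De=\{v\}$, $q=0$ and $u=\pm\Im f$. Conversely these satisfy (D) and the equations of least weight. Note that $\De=\{v\}$ implies $p_1>p_2$.

Every element of $A-v$ is a sum of vectors $(1,-1)$, $(0,1)$, $(-1,3)$. So the second weight $d'$ is taken at $(4,2)$ alone, at $(2,6)$ alone, or at the three points $(4,2),(3,4),(2,6)$. The corresponding terms of $\Im f$ are $p^2r_1^2$, $cp^3x_2$ and $-p^2r_2^4$.

For (S), Lemma \ref{lowest} gives $k+2p_1>d'$. The form $\xi_1-3\xi_0$ vanishes on $(1,v)$ and $(0,e_2)$. On the sum of weight $d'$ it gives, up to sign, $p^2r_1^2$, $p^2r_2^4$ or their sum. So there is no solution.

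For (T), we need $P$ proportional to $(2,1)$. The form $\xi_1-\xi_2$ then gives the only remaining equation,
\begin{equation}\label{quad}
2r_1^2-c\,p\,x_2+4r_2^4=0 .
\end{equation}
As $px_2$ takes every value in $[-r_1r_2^2,r_1r_2^2]$, this is solvable exactly when $|c|\ge4\sqrt2$.

Now add $i\eta\,p\,(r_1^2x_2^2-pq)$ to $f$, with $\eta>0$ small. The vertex function $f_v$ then has
\[
\tan\theta=\sin^3\psi/\cos\psi-\eta\sin\psi\cos\psi+\eta\cos^2\phi_2 ,
\]
with a strict local maximum near $\phi_1=\phi_2=0$. So the vertex function of every nearby germ has a critical point there.

For $c=0$ we obtain \emph{an open set of functions which satisfy {\rm(T)} and {\rm(S)}, none of which is strongly non-degenerate or strongly inner non-degenerate}. By the proof of Lemma \ref{reduce}, adding $z_1^N+z_2^N$ gives convenient examples.

For $c=6$, equation \eqref{quad} at this critical point becomes a small perturbation of $2w^2-6w+4=0$, where $w=r_1/r_2^2$. It still has a positive root. By Theorem \ref{generic}, we obtain \emph{an open set of functions with a sphere fibration and no tube fibration}.
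\end{Example}

\begin{Example}[A tube fibration without a sphere fibration]\label{ex2}
Let $n=3$, $Q=(2,3,1)$ and $A=\{\al\mid Q(\al)\ge26\}$. If the part $f_Q$ of degree $26$ has an isolated critical point, rescaling by the weights shows that $f$ has a stable tube fibration. For $n=2$, such semi-weighted homogeneous functions are the basic strongly inner non-degenerate functions. We show that for $n=3$ \emph{an open set of them has no sphere fibration}.

Put $h=\Re(z_2\bar z_3)$ and
\begin{gather*}
f_Q=z_1X+ix_1^2\,(r_1^6r_2^2h-y_1r_1^{10}),\\
X=r_1^{12}+(r_1^6-r_2^4)^2+r_1^2r_2^4h^2+r_3^{24}.
\end{gather*}
Along $z_1=0$ we have $df_Q=X\,dz_1$. For $z_1\ne0$ apply \eqref{tan} with $\psi=\phi_1$. With $s=y_1r_1^5$ and $t=r_1r_2^2h$ we get
\[
X+\partial_\psi W=(r_1^6-r_2^4)^2+r_3^{24}+t^2-st+2s^2 .
\]
This vanishes only if $y_1=z_3=0$ and $r_1^3=r_2^2$, and there $\partial\theta/\partial z_3\ne0$. So $d\theta\neq0$ everywhere, and by weighted homogeneity $f_Q$ has an isolated critical point.

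Multiply the term $y_1r_1^{10}$ by $1+\eta$, with $\eta>0$ small. On $z_3=0$ we then have
\[
\tan\theta=\tan\phi_1-(1+\eta)\frac{\sin\phi_1\cos\phi_1}{1+w^2},\qquad w=1-r_2^4/r_1^6 ,
\]
which has a strict local minimum in $(\phi_1,w)$. After a generic small perturbation of $f_Q$, the dimension count of Lemma \ref{finite} gives a strict local minimum in $(\phi_1,\phi_2,w)$. Let $(a_1,a_2)\in\C^{*2}$ be such a minimum, and choose $\om$ so that $u_Q(a_1,a_2,0)=0$.

Consider $S_{I,P,k}$ with $I=\{1,2,3\}$, $P=(2,3,2)$ and $k=23$. The equations of weight $26$ hold, and so does (D) for $j=1,2$. Let $U$ be the value at $(a_1,a_2,0)$ of the part of $u$ of $Q$-degree $27$. Let $\ell(z_3)$ be the linear part of $u_Q(a_1,a_2,\cdot)$. Its operator norm $b$ is positive, since $f_Q$ has an isolated critical point. For $j=3$, (D) says that $\ell(a_3)=\pm b|a_3|$. The forms $Q(\xi)-26\xi_0$ and $\xi_3$ give the remaining equations,
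\[
U=\la\,(2|a_1|^2+|a_3|^2),\qquad \pm b|a_3|=\la|a_3|^2 .
\]
They are solvable if $|U|>2\sqrt2\,b|a_1|$. We arrange this by adding a large term of exponent $(12,1,0)$. Both the local minimum and the inequality persist under perturbation, so (S) fails on an open set. Theorem \ref{generic} gives the assertion.
\end{Example}

\begin{Example}[No Milnor vector field]\label{ex3}
Let $n=3$ and put
\begin{gather*}
g=(r_1r_2r_3)^{26},\qquad m=r_1^4r_2^2r_3^2,\qquad s=r_1^{-16}r_2^4r_3^4,\qquad t=r_2^4r_3^{-4},\\
H=1+(t-t^{-1})(s+s^{-1}+t+t^{-1}-4-\eta).
\end{gather*}
The exponents of $mH$ span a hexagon $\Pi$ in the plane $\al_1+2\al_2+2\al_3=12$. Its vertices correspond to $m\mu$ for the six monomials $\mu=t^{\pm2},\,s^{\pm1}t^{\pm1}$. The cone over $\Pi$ contains $e_1,e_2,e_3$ in its interior. For large $N$ put
\begin{gather*}
X=g\Big(1+\sum_\mu m^2\mu^2\Big)+\sum_jr_j^{2N},\\
f=z_1X+ix_1g\,\big(mH-(1+\eta)x_1y_1/r_1^2\big).
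\end{gather*}
This is a mixed polynomial. Let $A$ be the set of its exponents, and let $v=(27,26,26)$.

First let $\eta=0$. We check (T) and (S). If $1\notin I$, then (D) has no solution. If $1\in I$, then \eqref{tan} and Lemma \ref{lowest} force $\De=\{v\}$, $y_1=0$ and $u=\pm\Im f$. The second weight is taken on $v+\Phi$ for a face $\Phi$ of $\Pi$. Put
\[
\Sigma=\sum_{\al\in v+\Phi}u_\al(a)(\al-v).
\]
For a solution, $\Sigma$ is a real multiple of $v$ in the case (T). In the case (S) it is a real multiple of $\sum|a_j|^2e_j$, summed over the $j$ with $p_j$ least.

If $\Phi\ne\Pi$, neither vector lies in the span of $\Phi$, so $\Sigma=0$. But $\Sigma_2-\Sigma_3\ne0$, because the coefficient of each $\mu$ in $H$ has the sign of its exponent of $t$. If $\Phi=\Pi$, then $P$ is proportional to $(1,2,2)$, so $\Sigma$ is a multiple of $v$ or of $e_1$. Then $\Sigma_2=\Sigma_3$, which means
\[
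t\,\partial_tH=(t+t^{-1})(s+s^{-1}+t+t^{-1}-4)+(t-t^{-1})^2=0 .
\]
So $s=t=1$, and $\Sigma$ is a non-zero multiple of $(4,2,2)$. This is again a contradiction. Thus (T) and (S) hold, and they still hold for small $\eta>0$.

Fix such an $\eta$. The function $H$ has a strict local maximum near $s=t=1$. The function $q(\phi_1)=\tan\phi_1-(1+\eta)\sin\phi_1\cos\phi_1$ has one near $0$. Let $(\phi_1,s,t)$ range over a small closed box around these maxima, and let $m\to0$, so that $z\to O$. Put $\Lambda=\frac1{13}\log|f|+\frac{25}{26}\log\rho$. Then, for a positive continuous function $c$,
\[
e^{\Lambda}=m\,\big(c(\phi_1)+o(1)\big),\qquad \tan\theta=q(\phi_1)+m\,\big(H+o(1)\big).
\]
On a level set of $\Lambda$ close to $O$, a maximum of $\theta$ over the box must have $\phi_1$ close to the maximum of $q$, and then $(s,t)$ close to the maximum of $H$. So it is an interior point, and there $d\Lambda$ is a multiple of $d\theta\neq0$. At such a point no vector which preserves $\theta$ can increase both $|f|$ and $\|z\|$.

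Hence \emph{$f$ has no Milnor vector field in any ball around $O$}. Its two fibrations are nevertheless equivalent, by Theorem \ref{equiv}.
\end{Example}

\end{document}
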